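\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{PSPACE-completeness of the van der Holst--Pendavingh parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A map of a cell complex into $\R^k$ is called even if any two disjoint cells of
complementary dimensions cross an even number of times. The van der
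Holst--Pendavingh parameter $\sigma(G)$ is the smallest $k$ such that every
complex with $1$-skeleton $G$ has an even map into $\R^k$. It extends the
Hanani--Tutte characterization of planarity, and it is an upper bound on the
Colin de Verdi\`ere number. We compute $\sigma$ for a family of graphs built from
hypergraphs, in terms of the space of proper $2$-colorings. We deduce that it is
PSPACE-complete to decide whether $\sigma(G)\ge k$ for given $G$ and $k$, and that
it is PSPACE-hard to approximate $\sigma$ within any additive constant.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. The Hanani--Tutte theorem \cite{H34},
\cite{T70} says that a graph is planar as soon as it has a drawing in which any
two independent edges cross an even number of times. Van der Holst and Pendavingh
\cite{HP09} used this parity condition to define a graph parameter.

By a {\em complex} we mean a finite CW complex. For a cell $c$, let $V(c)$ be the
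vertex set of the smallest subcomplex that contains $c$. Two cells $c$ and $d$ are
{\em disjoint} if $V(c)\cap V(d)=\emptyset$. A general position map of a complex
into $\R^k$ is {\em even} if, for any two disjoint cells $c$ and $d$, their images
do not meet when $\dim c+\dim d<k$, and cross an even number of times when
$\dim c+\dim d=k$. The parameter $\sigma(G)$ is the smallest $k\ge0$ such that
{\em every} complex with $1$-skeleton $G$ has an even map into $\R^k$.

\begin{theorem}[\cite{HP09}]\label{thm:known}
The parameter $\sigma$ is minor-monotone, and $\sigma(K_n)=n-1$. The graphs with
$\sigma\le 1,2,3,4$ are, respectively, the subgraphs of paths, the outerplanar
graphs, the planar graphs, and the linklessly embeddable graphs.
\end{theorem}

The Colin de Verdi\`ere number $\mu$ \cite{C90} has the same properties.
Kalu\v{z}a and Tancer \cite{KT22} proved that $\mu(G)\le\sigma(G)$ for every $G$,
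and that the difference can be large.

How hard is it to compute $\sigma$? For fixed $k$, the graphs with $\sigma\le k$
can be recognized in polynomial time by the theory of graph minors \cite{RS95},
\cite{RS04}, but this needs the list of excluded minors. Whether a {\em given}
complex has an even map is a question of linear algebra over $\F_2$, see
\cite{MTW11}. For this reason Kalu\v{z}a and Tancer \cite{KT22} suggested that
recognizing the graphs with $\sigma\le k$ might be much more tractable than the
same task for $\mu$. They gave an explicit polynomial certificate for
$\sigma(G)>5$, and raised the possibility of using similar ideas for general $k$.
As far as we know, no hardness result for $\sigma$ has been published.

We determine the complexity of the problem when $k$ is part of the input.

\begin{theorem}\label{thm:main}
Given a graph $G$ and an integer $k$, it is PSPACE-complete to decide whether
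$\sigma(G)\ge k$. Moreover, for every fixed $r\ge1$, it is PSPACE-hard to
distinguish $\sigma(G)\le k$ from $\sigma(G)\ge k+r$, even if the vertex set of
$G$ is the union of two cliques.
\end{theorem}

So, unless NP${}={}$PSPACE, neither $\sigma(G)>k$ nor $\sigma(G)\le k$ has
certificates that can be checked in polynomial time uniformly in $k$.

The hardness comes from an exact formula. Let $H=(B,\cE)$ be a hypergraph. We always
assume that $|B|\ge2$, that there is at least one edge, and that no edge is empty.
Define the graph $G_H$ on the vertex set $B\cup P$, where $P=\cE\times B$, as
follows. Both $B$ and $P$ are cliques, and $(E,b)\in P$ is adjacent to $c\in B$ if
and only if $c\in E$. Let
$$Q(H)=\left\{y\in[-1,1]^B:\ \text{on every edge of $H$, $y$ takes both values
$1$ and $-1$}\right\}.$$
This is a union of faces of the cube. Its vertices are the proper $2$-colorings of
$H$, and its edges correspond to recoloring a single element. It has the free
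involution $y\mapsto-y$, and we write $\ind Q(H)$ for its cohomological index,
whose definition is recalled in Section \ref{sec:formula}. In particular,
$\ind Q(H)\ge1$ if and only if $H$ is $2$-colorable, and $\ind Q(H)\ge2$ if and
only if some proper $2$-coloring can be turned into its opposite, one element at a
time, through proper $2$-colorings.

\begin{theorem}\label{thm:formula}
For every hypergraph $H=(B,\cE)$ we have
$$\sigma(G_H)=|B|\,|\cE|+\ind Q(H).$$
\end{theorem}

Incidence graphs of hypergraphs and their $2$-colorings were used for contraction
problems by Brouwer and Veldman \cite{BV87}. The new point here is the upper bound
on $\sigma$, which shows that $\sigma$ also detects how the colorings are connected
to each other.

Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}. Section
\ref{sec:main} derives Theorem \ref{thm:main} from it.

\section{On even maps and connected sets}\label{sec:formula}

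All spaces with an involution below are finite complexes with a free involution, or
invariant open subsets of these. A continuous map is {\em odd} if it commutes with
the involutions. For such a space $X$, let $w\in H^1(X/\Z_2;\F_2)$ be the class of
the double cover $X\to X/\Z_2$. The {\em index} $\ind X$ is the smallest $k\ge0$
with $w^k=0$. Thus $\ind\emptyset=0$. We need its standard properties.

\begin{lemma}[\cite{Y54}, \cite{CF60}, \cite{FR77}]\label{lem:index}
\mbox{}\\
(i) If there is an odd map $X\to Y$, then $\ind X\le\ind Y$.\\
(ii) We have $\ind S^{k-1}=k$. More generally, for a finite complex $X$, the join
$X*S^{k-1}$ has index $\ind X+k$.\\
(iii) If $X$ is covered by invariant open sets $U_1,\dots,U_m$, then
$\ind X\le\ind U_1+\dots+\ind U_m$.
\end{lemma}

The {\em deleted product} $D(\cC)$ of a complex $\cC$ is the subcomplex of
$\cC\times\cC$ formed by the cells $c\times d$ with $c$ and $d$ disjoint. Its
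involution exchanges the two factors. The next statement is the mod $2$ form of
the classical obstruction of van Kampen \cite{K33}, Shapiro \cite{S57} and Wu
\cite{W65}. The crossing parities of a general position map into $\R^k$ form a
cocycle that represents $w^k$, and finger moves change this cocycle by an arbitrary
coboundary. In \cite{HP09} it appears in the dual language of symmetric cycles.

\begin{lemma}[Van Kampen obstruction]\label{lem:vk}
If a complex $\cC$ has an even map into $\R^k$, then $\ind D(\cC)\le k$. For
$k\ge2$, the converse is also true.
\end{lemma}

Let $G=(V,E)$ be a graph. Call a set $X\subseteq V$ {\em connected} if it is
nonempty and induces a connected subgraph. For $x\in\R^V$, write $\{x\ge h\}$ for
$\{v\in V:x_v\ge h\}$, and let $x^+=\max(x,0)$ and $x^-=\max(-x,0)$,
coordinatewise. Put
$$K(G)=\left\{x\in[-1,1]^V:\ \{x\ge h\}\text{ and }\{x\le-h\}
\text{ are connected for all }0<h\le1\right\},$$
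with the involution $x\mapsto-x$. For disjoint sets $X$ and $Y$, let
$\chi(X,Y)=\one_X-\one_Y$. Every $x\in K(G)$ is the average of the vectors
$\chi(\{x\ge h\},\{x\le-h\})$ over $h\in(0,1]$. Hence $K(G)$ is a subcomplex of the
barycentric subdivision of the boundary of the cube. Its vertices are the points
$\chi(X,Y)$ with $X$ and $Y$ disjoint and connected, and its simplices correspond to
the chains of such pairs under coordinatewise inclusion.

The following lemma removes the quantifier over complexes from the definition of
$\sigma$. It is a combinatorial version of the {\em closures} of \cite{HP09}.

\begin{lemma}\label{lem:model}
For every graph $G$, we have $\ind K(G)\le\sigma(G)\le\max\{2,\ind K(G)\}$.
\end{lemma}

\begin{proof}
For the upper bound, let $\cC$ be any complex with $1$-skeleton $G$. The smallest
subcomplex containing a cell $c$ is a connected space, so its $1$-skeleton is a
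connected graph. Therefore $V(c)$ is connected. For disjoint cells $c$ and $d$, let
$K(c,d)$ be the subcomplex of $K(G)$ spanned by the vertices $\chi(X,Y)$ with
$X\subseteq V(c)$ and $Y\subseteq V(d)$. It is a cone with apex $\chi(V(c),V(d))$,
and $K(d,c)=-K(c,d)$.

We build an odd map $D(\cC)\to K(G)$ that sends each $c\times d$ into $K(c,d)$, by
induction on the dimension. The boundary of $c\times d$ is covered by cells
$c'\times d'$ of smaller dimension with $V(c')\subseteq V(c)$ and
$V(d')\subseteq V(d)$, so it is already mapped into $K(c,d)$. Since a cone is
contractible, the map extends to $c\times d$. On $d\times c$ we define it by
oddness. It follows that $\ind D(\cC)\le\ind K(G)$, and Lemma \ref{lem:vk} gives the
upper bound.

For the lower bound, let $\Delta$ be the set of those $y\in[0,1]^V$ for which
$\{y\ge h\}$ is connected for all $0<h\le1$. As above, $\Delta$ is a simplicial
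complex, whose simplices correspond to the chains of connected sets. Define a map
$g$ from the $1$-skeleton of $\Delta$ to $G$. Send each vertex $\one_X$ to some
vertex of $X$. For $X\subset X'$, send the edge between $\one_X$ and $\one_{X'}$
onto a path in $G[X']$, possibly of length $0$, that joins the images of its ends.
Let $\cC$ be obtained by gluing $\Delta$ to $G$ along $g$. This is a complex with
$1$-skeleton $G$, and $g$ extends to a map $g:\Delta\to\cC$.

For a connected set $X$, the graph $G[X]$ and the images of the simplices whose
sets are all contained in $X$ form a subcomplex $\cC_X$ with vertex set $X$. If
$x\in K(G)$, then $x^+$ and $x^-$ are points of $\Delta$ with disjoint connected
supports $X$ and $Y$. So
$$\bigl(g(x^+),g(x^-)\bigr)\in\cC_X\times\cC_Y\subseteq D(\cC).$$
This defines an odd map $K(G)\to D(\cC)$. Since $\cC$ has an even map into
$\R^{\sigma(G)}$, Lemma \ref{lem:vk} gives $\ind K(G)\le\ind D(\cC)\le\sigma(G)$.
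\end{proof}

A {\em transversal} of a hypergraph is a set that meets every edge. Thus a point
$y\in[-1,1]^B$ is in $Q(H)$ if and only if $\{y=1\}$ and $\{y=-1\}$ are
transversals.

Two simple maps will be used in both sections. For a nonconstant vector $v$, let
$$N(v)=\frac{2v-(\max v+\min v)\one}{\max v-\min v}.$$
The map $N$ is odd, it preserves the order of the coordinates, and $N(v)$ has
maximum $1$ and minimum $-1$.

Next, let $W(H)$ be the open set of those $y\in\R^B$ that have a positive and a
negative coordinate on every edge. For $y\in W(H)$, let $\rho(y)>0$ be the smallest
of the numbers $\max_{c\in E}y_c$ and $\max_{c\in E}(-y_c)$, over all $E\in\cE$.
Dividing $y$ by $\rho(y)$ and truncating the coordinates to $[-1,1]$ gives an odd
map
\begin{equation}\label{eq:retract}
W(H)\to Q(H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $K=K(G_H)$, $Q=Q(H)$ and $p=|P|=|B|\,|\cE|$. For a vector $x$ indexed by
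$B\cup P$, let $x_B$ be its restriction to $B$. As $p\ge2$, by Lemma
\ref{lem:model} it is enough to show that $\ind K=p+\ind Q$.

\begin{claim}\label{cl:lower}
We have $\ind K\ge p+\ind Q$.
\end{claim}

\begin{proof}
Realize the join $Q*S^{p-1}$ as the set of vectors
$$v=(\lambda y,(1-\lambda)z)\in\R^B\times\R^P,\qquad
y\in Q,\quad z\in S^{p-1},\quad 0\le\lambda\le1.$$
If $Q$ is empty, we take only the vectors $(0,z)$. No such $v$ is constant. Indeed,
for $\lambda>0$ it takes both values $\lambda$ and $-\lambda$ on $B$, and for
$\lambda=0$ it vanishes on $B$ but not on $P$.

The elements of $B$ at which $v_B$ is largest form a transversal: this set is
$\{y=1\}$ if $\lambda>0$, and it is $B$ if $\lambda=0$. Consider a nonempty set of
the form $X=\{v\ge h\}$, with $h$ real. If $X$ misses $B$, then it is a clique.
Otherwise $X\cap B$ is a clique that contains a transversal, so every vertex of
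$X\cap P$ has a neighbor in it. In both cases $X$ is connected. The same argument
applies to $-v$. Therefore $N(v)\in K$, and $N$ is an odd map $Q*S^{p-1}\to K$. Now
apply Lemma \ref{lem:index} (i) and (ii).
\end{proof}

For the other direction, we define an odd map $f:K\to\R^P$ whose zeros come from
colorings. For $E\in\cE$ and $b\in B$, put
$$\alpha_E(x)=1-\max_{c\in E}x_c^+,\qquad
f_{(E,b)}(x)=x_{(E,b)}-\alpha_E(x)\,x_b^++\alpha_E(-x)\,x_b^-.$$
Replacing $x$ by $-x$ exchanges $x_b^+$ and $x_b^-$, so $f$ is odd. Note that
$0\le\alpha_E(x)\le1$, and that $\alpha_E(x)=1$ if and only if $x$ has no positive
coordinate on $E$.

\begin{claim}\label{cl:zero}
If $x\in K$ and $f(x)=0$, then $x_B\in W(H)$.
\end{claim}

\begin{proof}
Let $X=\{x=1\}$. This set is connected, since $x\in K$. We have
$x_{(E,b)}=\alpha_E(x)x_b^+-\alpha_E(-x)x_b^-$, and at most one of $x_b^+$, $x_b^-$
is nonzero. Hence
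\begin{equation}\label{eq:level}
(E,b)\in X\iff b\in X\text{ and $x$ has no positive coordinate on $E$}.
\end{equation}
As $X$ is nonempty, \eqref{eq:level} shows that there is an element
$b\in X\cap B$. It also shows that no vertex of $X\cap P$ has a neighbor in
$X\cap B$. Since $X$ is connected, we get $X\cap P=\emptyset$. In particular,
$(E,b)\notin X$ for every $E\in\cE$. By \eqref{eq:level} again, $x$ has a positive
coordinate on every edge. We also have $f(-x)=0$, so the same is true for $-x$.
\end{proof}

By Claim \ref{cl:zero}, $K$ is covered by the two invariant open sets
$$U_1=\{x\in K:f(x)\ne0\},\qquad U_2=\{x\in K:x_B\in W(H)\}.$$
The first one has the odd map $f/\|f\|$ into $S^{p-1}$. The second one has an odd map
into $Q$, by \eqref{eq:retract}. Lemma \ref{lem:index} gives $\ind K\le p+\ind Q$.
Together with Claim \ref{cl:lower}, this proves Theorem \ref{thm:formula}.
\end{proof}

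\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We reduce from the following problem of Gopalan, Kolaitis, Maneva and
Papadimitriou. Two satisfying assignments of a formula are {\em reachable} from each
other if one can be transformed into the other by changing one variable at a time,
so that all intermediate assignments are satisfying.

\begin{lemma}[\cite{GKMP09}]\label{lem:gkmp}
Given a $3$-CNF formula $\varphi$ and two satisfying assignments $s$ and $t$, it is
PSPACE-complete to decide whether $t$ is reachable from $s$.
\end{lemma}

We close up the space of satisfying assignments by an extra route from $t$ to $s$,
along which the two colors are exchanged. The route is modeled on the familiar fact
that the box complex of an odd cycle is a circle with the antipodal action, see
\cite{M03}.

\begin{lemma}\label{lem:gadget}
From $\varphi$, $s$ and $t$ one can construct, in polynomial time, a hypergraph $H$
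with the following properties.\\
(i) If $t$ is reachable from $s$, then there is an odd map $S^1\to Q(H)$.\\
(ii) If it is not, then there is an odd map $Q(H)\to S^0$.
\end{lemma}

\begin{proof}
Delete the clauses that contain a variable together with its negation. Let $L$ be
the set of literals. We regard clauses as subsets of $L$, identify an assignment
with its set $a\subseteq L$ of true literals, and write $\bar a=L\setminus a$. Let
$B$ be the disjoint union of $L$ and $\{0,1,2,3,4\}$, and put
$$A_0=\{0,1\},\quad A_1=\{2,3\},\quad A_2=\{4,0\},\quad A_3=\{1,2\},\quad
A_4=\{3,4\}.$$
Indices are taken mod $5$. Then $A_i$ and $A_j$ are disjoint if and only if
$j=i\pm1$.

Say that a set $X\subseteq B$ has {\em type $i$} if $A_i\subseteq X$ and, in
addition,
\begin{center}
\begin{tabular}{ll}
for $i=0$: & $\bar s\subseteq X$;\\
for $i=1$: & $X$ meets every clause;\\
for $i=2$: & $X$ contains at least one of the two literals of every variable;\\
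for $i=3$: & $t\subseteq X$.
\end{tabular}
\end{center}
For $i=4$ there is no additional condition. A set may have several types, and a
superset of $X$ has all the types of $X$.

Having type $i$ means meeting every member of an explicit family $\cF_i$ of nonempty
sets, where the containment conditions are expressed by singletons. Let the edges of
$H$ be all the sets
$$F_0\cup F_1\cup F_2\cup F_3\cup F_4,\qquad F_i\in\cF_i.$$
Their number is polynomial. A set misses some edge if and only if it misses a member
of each $\cF_i$. So the transversals of $H$ are exactly the sets that have at least
one type.

\smallskip

{\bf Case 1. The assignment $t$ is reachable from $s$.}

Let $(X,Y)$ be a pair of disjoint transversals. A {\em move} replaces one of them by
another transversal that is disjoint from the other one. If $X$ is replaced by $X'$,
then the polygonal path through $\chi(X,Y)$, $\chi(X\cup X',Y)$ and $\chi(X',Y)$ lies
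in $Q(H)$. The same holds for the second set. So every sequence of moves gives a path
in $Q(H)$.

Suppose that $a$ and $a'$ are satisfying assignments that differ in one variable. No
clause contains both literals of this variable, so $a\cap a'$ meets every clause.
Hence we have the moves
\begin{align*}
(A_1\cup a,\ A_2\cup\bar a)&\to(A_1\cup(a\cap a'),\ A_2\cup\bar a)\\
&\to(A_1\cup(a\cap a'),\ A_2\cup\overline{a'})\to
(A_1\cup a',\ A_2\cup\overline{a'}).
\end{align*}
Repeating them, we get from $(A_1\cup s,A_2\cup\bar s)$ to
$(A_1\cup t,A_2\cup\bar t)$. From there we continue with
\begin{align*}
(A_1\cup t,\ A_2\cup\bar t)&\to(A_3\cup t,\ A_2\cup\bar t)\to(A_3\cup t,\ A_4)
\to(A_0\cup\bar s,\ A_4)\\
&\to(A_0\cup\bar s,\ A_1\cup s)\to(A_2\cup\bar s,\ A_1\cup s).
\end{align*}
The last pair is the starting pair with its two sets exchanged. So $Q(H)$ contains a
path from a point to its negative. This path and its negative form an odd map
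$S^1\to Q(H)$.

\smallskip

{\bf Case 2. The assignment $t$ is not reachable from $s$.}

Suppose that $X$ has type $1$ and is disjoint from a set of type $2$. Then $X$
contains at most one literal of each variable, and it meets every clause. So the
assignments that contain $X\cap L$ form a nonempty subcube, and all of them are
satisfying. Either all of them are reachable from $s$, or none is. Put $\delta(X)=1$
in the first case and $\delta(X)=-1$ in the second. If $X'\subseteq X$ also has type
$1$, then its subcube contains that of $X$, so $\delta(X')=\delta(X)$.

Now let $X$ and $Y$ be disjoint transversals. Choose a type $i$ of $X$ and a type $j$
of $Y$. Necessarily $j=i\pm1$. Define
$$\varepsilon(X,Y)=\begin{cases}
\phantom{-}1 & \text{if }(i,j)\in\{(2,3),(4,3),(4,0),(1,0)\},\\
-1 & \text{if }(i,j)\in\{(3,2),(3,4),(0,4),(0,1)\},\\
\phantom{-}\delta(X) & \text{if }(i,j)=(1,2),\\
-\delta(Y) & \text{if }(i,j)=(2,1).
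\end{cases}$$
Exchanging $(X,i)$ with $(Y,j)$ changes the sign of this value.

\begin{claim}\label{cl:welldefined}
The value $\varepsilon(X,Y)$ does not depend on the choice of the types.
\end{claim}

\begin{proof}
The two types can be changed one at a time. By the antisymmetry just noted, it is
enough to fix $j$ and to assume that $X$ has both types $j-1$ and $j+1$.

For $j=3$ and for $j=0$, both choices give $1$. For $j=4$, both give $-1$.

If $j=2$, then $X$ has types $1$ and $3$. Thus $t\subseteq X$, and $t$ is the only
assignment that contains $X\cap L$. So $\delta(X)=-1$, and both choices give $-1$.

If $j=1$, then $X$ has types $0$ and $2$. Thus $\bar s\subseteq X$, and therefore
$Y\cap L\subseteq s$. So $\delta(Y)=1$, and again both choices give $-1$.
\end{proof}

If $X'\subseteq X$ and $Y'\subseteq Y$ are also transversals, then we can use the
types of $X'$ and $Y'$ for both pairs, and we get
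$\varepsilon(X',Y')=\varepsilon(X,Y)$. For $y\in Q(H)$ and every $y'\in Q(H)$ close
enough to $y$, we have $\{y'=1\}\subseteq\{y=1\}$ and $\{y'=-1\}\subseteq\{y=-1\}$.
Hence $y\mapsto\varepsilon(\{y=1\},\{y=-1\})$ is locally constant. It is the required
odd map $Q(H)\to S^0$.
\end{proof}

Next we enlarge the gap. For a hypergraph $H=(B,\cE)$, let $H^r$ be the hypergraph on
$r$ disjoint copies of $B$ whose edges are the unions of $r$ edges, one from each
copy. A set is a transversal of $H^r$ if and only if its trace on at least one copy
is a transversal of $H$.

\begin{lemma}\label{lem:power}
\mbox{}\\
(i) If there is an odd map $S^1\to Q(H)$, then $\ind Q(H^r)\ge3r-1$.\\
(ii) If there is an odd map $Q(H)\to S^0$, then $\ind Q(H^r)\le2r-1$.
\end{lemma}

\begin{proof}
(i) Extend the given map to $\gamma:\R^2\to\R^B$ by
$\gamma(\lambda u)=\lambda\gamma(u)$ for $\lambda\ge0$ and $u\in S^1$. The tuples
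$(u_1,\dots,u_r,\tau)$ with $u_j\in\R^2$, $\tau\in\R^r$ and $\sum_j\tau_j=0$ form a
vector space of dimension $3r-1$. For a point of its unit sphere, let $v$ be the
vector that equals $\gamma(u_j)+\tau_j\one$ on the $j$th copy of $B$.

If some $u_j$ is nonzero, then $v$ is not constant on the $j$th copy. Otherwise
$\tau$ is nonzero and has sum $0$, so again $v$ is not constant. On each copy, the
elements at which $v$ is largest within that copy form a transversal of $H$. So $v$
attains its overall maximum on a transversal of $H^r$, and the same holds for its
minimum. Therefore $N(v)\in Q(H^r)$, and we have an odd map $S^{3r-2}\to Q(H^r)$.

(ii) For $y\in Q(H^r)$, let $y^j$ be its restriction to the $j$th copy, and put
$$m_j(y)=\min_{E\in\cE}\ \max_{c\in E}\ y^j_c,\qquad d_j(y)=m_j(y)-m_j(-y).$$
We have $m_j(y)\le1$, with equality if and only if $\{y^j=1\}$ is a transversal of
$H$. So there are indices $j$ and $l$ with $m_j(y)=1$ and $m_l(-y)=1$. For them,
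$d_j(y)\ge0\ge d_l(y)$. If all of $d_1(y),\dots,d_r(y)$ are equal, then they are all
$0$. In that case $m_j(y)=m_j(-y)=1$, and so $y^j\in W(H)$.

Thus $Q(H^r)$ is covered by the invariant open sets
$$U_0=\{y:(d_1(y),\dots,d_r(y))\text{ is not constant}\},\qquad
U_j=\{y:y^j\in W(H)\}\quad(1\le j\le r).$$
Subtracting the mean from $(d_1,\dots,d_r)$ and normalizing gives an odd map
$U_0\to S^{r-2}$, where $U_0$ is empty if $r=1$. For $j\ge1$, the map
\eqref{eq:retract} and the assumption give an odd map $U_j\to S^0$. By Lemma
\ref{lem:index}, the index is at most $(r-1)+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Hardness.} Fix $r\ge1$. Given $\varphi$, $s$ and $t$, take the hypergraph $H$ of
Lemma \ref{lem:gadget}, and let $G=G_{H^r}$. This graph can be constructed in
polynomial time, and its vertex set is the union of two cliques $B$ and $P$. Let
$k=|P|+2r-1$. By Theorem \ref{thm:formula} and Lemma \ref{lem:power}, we have
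$\sigma(G)\ge k+r$ if $t$ is reachable from $s$, and $\sigma(G)\le k$ if it is not.
So hardness follows from Lemma \ref{lem:gkmp}.

\smallskip

{\bf Membership.} Let $G$ have $n$ vertices. We have $\sigma(G)\ge1$ if and only if
$n\ge2$, and the case $k=2$ is covered by Theorem \ref{thm:known}. Let $k\ge3$. By
Lemma \ref{lem:model}, $\sigma(G)\ge k$ holds if and only if $w^{k-1}\ne0$ for the
space $K(G)$.

Give each vertex $\chi(X,Y)$ of $K(G)$ the sign of its first nonzero coordinate.
Opposite vertices get opposite signs. Cochains of the quotient $K(G)/\Z_2$ are the
invariant cochains of $K(G)$, and $w$ is represented by the cochain that equals $1$
exactly on the edges whose ends have different signs. The vertices of every simplex
are ordered by inclusion, and the involution preserves this order. By the formula for
the cup product, $w^{k-1}$ is represented by the cochain $\omega$ that equals $1$
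exactly on the $(k-1)$-simplices along which the signs alternate.

So we have to decide whether $\omega$ is the coboundary of an invariant cochain. This
is a system of linear equations over $\F_2$. A simplex is a chain of at most $n$ pairs
of vertex sets, so it has a name of $O(n^2)$ bits. Hence the system has size
$2^{O(n^2)}$, and each of its coefficients can be computed in polynomial time. The
rank of a matrix over $\F_2$ can be computed by uniform circuits of polynomial size
and polylogarithmic depth \cite{M87}, and therefore in polylogarithmic space
\cite{B77}. Apply this to the matrix and to the augmented matrix of the system,
computing each entry whenever it is needed. This decides solvability in space
polynomial in $n$.
\end{proof}

\bigskip

\noindent{\bf Remarks.}

1. If $H$ is $2$-colorable, then contracting the two color classes turns $G_H$ into a
complete graph on $|P|+2$ vertices. If it is not, then $\sigma(G_H)=|P|$ by Theorem
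\ref{thm:formula}. Hypergraph $2$-colorability is NP-complete \cite{L73}. So every
graph parameter that lies between the Hadwiger number minus one and $\sigma$ is
NP-hard to compute. This applies to $\mu$, to the parameter $\lambda$ of van der
Holst, Laurent and Schrijver \cite{HLS95}, and to the parameter $\eta$ of
\cite{KT22}. For the Hadwiger number itself, NP-hardness is due to Eppstein
\cite{E09}.

\smallskip

2. The statement $\mu(G)\ge k$ can be written as an existential sentence over the
reals of polynomial length, compare \cite{KT22}. Such sentences can be decided within
the counting hierarchy, according to the recent preprint \cite{O26}. Thus, for
unbounded $k$, computing $\sigma$ is strictly harder than computing $\mu$, unless that
hierarchy contains PSPACE.

\smallskip

3. Our graphs are dense, and the gap in Theorem \ref{thm:main} is small compared with
$\sigma(G)$.

\begin{problem}
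Can $\sigma$ be approximated within a constant factor in polynomial time? Is it
PSPACE-hard to compute for graphs of bounded degree?
\end{problem}

Theorem \ref{thm:main} says nothing about a fixed value of $k$. In particular, it
does not affect the question from \cite{KT22} of finding an explicit polynomial
algorithm for $\sigma(G)\le5$.

\end{document}
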